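\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of local well-posedness for the cubic Schr\"odinger
equation on the sphere in the modulation space $B^{1/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Takaoka's theorem that the cubic nonlinear
Schr\"odinger equation on $S^2$ is locally well-posed in $B^{1/4}$.
The proof is a single contraction argument, and it also gives unconditional
uniqueness. The product estimate for spherical harmonics on which it rests is
proved directly in polar coordinates, without microlocal analysis.
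\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=|u|^2u,\\
u(0)=u_0,
\end{cases}
\end{equation}
on the unit sphere $S^2\subset\mathbb{R}^3$, with $u$ complex valued and $\Delta$
the Laplace--Beltrami operator. The sign of the nonlinearity plays no role.

On $\mathbb{R}^2$ the problem is locally well-posed in $H^s$ for $s\ge0$ (see
T.~Cazenave and F.~Weissler \cite{cw}), and on $\mathbb{T}^2$ for $s>0$
(J.~Bourgain \cite{bo}). On $S^2$ the threshold is $s=1/4$. N.~Burq, P.~G\'erard
and N.~Tzvetkov proved well-posedness above it \cite{bgt2}, and failure of uniform
continuity of the flow below it \cite{bgt1}; see also \cite{ba,qszz}.
H.~Takaoka \cite{ta} reached the threshold by summing the spherical harmonics of
the data in $\ell^1$ instead of $\ell^2$. Our purpose is to give a simpler proof
of his theorem.

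\begin{notation}
The symbol $\lesssim$ stands for an inequality up to an absolute constant, and
$\langle a\rangle=(1+a^2)^{1/2}$. For $k\ge0$, let $\mathcal{H}_k$ be the
eigenspace of $-\Delta$ with eigenvalue $\lambda_k=k(k+1)$, and let $P_k$ be the
orthogonal projection onto it. Each $\mathcal{H}_k$ is invariant under rotations
and complex conjugation, and $\bigoplus_{j\le k}\mathcal{H}_j$ consists of the
restrictions to $S^2$ of the polynomials of degree at most $k$
\cite[Chapter IV]{sw}. The spaces $H^s$ and $B^s$ are given by the norms
$$
\|f\|_{H^s}=\Big(\sum_{k\ge0}(1+\lambda_k)^s\|P_kf\|_{L^2}^2\Big)^{1/2},\qquad
\|f\|_{B^s}=\sum_{k\ge0}\|P_kf\|_{H^s}.
$$
We abbreviate $H=H^{1/4}$ and $B=B^{1/4}$. Note that $\|f\|_H\le\|f\|_B$.
\end{notation}

The following statement contains \cite[Theorem 1.1]{ta}. The space $X_T^{1/4}$ is
the one used there, and is recalled in Definition \ref{def}.

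\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $r>0$ and
$T=\min\{1,cr^{-4}\}$. If $\|u_0\|_{B^{1/4}}<r$, then \eqref{NLS} has a solution
$u\in C([0,T];B^{1/4})\cap X_T^{1/4}$, and it has no other solution in
$C([0,T];B^{1/4})$. The solutions with two such data $u_0,\tilde u_0$ satisfy
$$
\sup_{0\le t\le T}\|u(t)-\tilde u(t)\|_{B^{1/4}}\le\|u-\tilde u\|_{X_T^{1/4}}
\le2\|u_0-\tilde u_0\|_{B^{1/4}}.
$$
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)]
The proof in \cite{ta} is an energy method, with the bilinear estimate of Burq,
G\'erard and Tzvetkov and Sogge's $L^p$ bounds as inputs. It introduces a resonant
set depending on a small parameter, bounds five sums, and repeats the computation
for differences. Solutions are then obtained as limits of global smooth solutions,
continuity in time is proved separately, and uniqueness holds in $X_T^{1/4}$.
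Here all the assertions follow from one trilinear inequality, Theorem
\ref{duhamel}. Beyond the basic properties of spherical harmonics, we quote only
Bernstein's bound for Legendre polynomials and the one-dimensional
Hardy--Littlewood--Sobolev inequality.
\item[(ii)]
From \cite{ta} we keep the idea of integrating the non-resonant terms by parts
once, and of summing the differentiated frequency in $\ell^2$. Integration by parts
in time was used for unconditional uniqueness on the circle in \cite{bit,gko}.
We shorten the argument in two ways. First, we use that the cubic term lies in
$H$, so that the output frequency is summed by the Cauchy--Schwarz inequality and
never has to be compared with the input frequencies. Second, we put the time
derivative into the norm, a device going back to T.~Kato \cite{ka}, so that the
equation is never substituted into itself.
\item[(iii)]
The product estimate we need, Theorem \ref{product}, is due to Burq, G\'erard and
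Tzvetkov \cite[Theorem 2]{bgt3}. So is the plan of proving it by an $L^\infty L^2$
bound for the factor of highest degree and a dispersive $TT^*$ bound for the
others \cite{bgt-note,bgt3}. They treat all compact surfaces, using a parametrix and
microlocal cutoffs. On $S^2$ we replace these by the three rotation fields and an
exact orthogonality relation along meridians.
\end{itemize}
\end{remark}

Section 2 introduces the function spaces and proves the estimates for spherical
harmonics. Section 3 bounds the Duhamel integral. Section 4 contains the
contraction argument.

\section{Function spaces and estimates for spherical harmonics}

\begin{definition}\label{def}
For $T>0$, let $X_T=X_T^{1/4}$ be the space of $v:[0,T]\to L^2(S^2)$ such that each
$P_kv$ is continuous and
$$
\|v\|_{X_T}=\sum_{k\ge0}\sup_{0\le t\le T}\|P_kv(t)\|_H<\infty.
$$
Let $Y_T=C([0,T];B)\cap C^1([0,T];H)$, with the norm
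$$
\|v\|_{Y_T}=\sup_{0\le t\le T}\|v(t)\|_B
+\sqrt T\sup_{0\le t\le T}\|\partial_tv(t)\|_H.
$$
\end{definition}

Both are Banach spaces. For $v\in X_T$ the series $\sum_kP_kv$ converges in $X_T$.
Hence $X_T\subset C([0,T];B)$, and $X_T$ is the completion of the smooth functions,
as in \cite{ta}. The group $e^{it\Delta}$ is isometric and strongly continuous on
$B$ and on $H$, and $v(t)\mapsto e^{it\Delta}v(t)$ preserves the norm of $X_T$.

\begin{theorem}[Burq, G\'erard and Tzvetkov]\label{product}
If $f_j\in\mathcal{H}_{k_j}$ and $k_1\ge k_2,k_3$, then
$$
\|f_1f_2f_3\|_{L^2}\lesssim\langle k_2\rangle^{1/4}\langle k_3\rangle^{1/4}
\|f_1\|_{L^2}\|f_2\|_{L^2}\|f_3\|_{L^2}.
$$
\end{theorem}

We deduce it from two linear estimates in the polar coordinates
$$
x=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta),\qquad
dx=\sin\theta\,d\theta d\phi.
$$
The first is a weighted form, for meridians, of the bound for normal derivatives of
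eigenfunctions in \cite{cht,tacy}. It comes from the classical orthogonality of the
associated Legendre functions with respect to their order.

\begin{lemma}\label{meridian}
For every $k\ge0$, $h\in\mathcal{H}_k$ and $\phi$,
$$
\int_0^\pi|\partial_\phi h(\theta,\phi)|^2\frac{d\theta}{\sin\theta}
\le\frac1\pi\|\nabla h\|_{L^2}^2.
$$
\end{lemma}

\begin{proof}
Write $h=\sum_{|m|\le k}h_m(\theta)e^{im\phi}$. The functions $h_m$ are smooth on
$[0,\pi]$, vanish at both ends when $m\ne0$, and solve
$$
(\sin\theta\,h_m')'+\lambda_k\sin\theta\,h_m=\frac{m^2}{\sin\theta}h_m.
$$
Thus for $m,n\ne0$,
$$
(m^2-n^2)\int_0^\pi h_m\overline{h_n}\frac{d\theta}{\sin\theta}
=\Big[\sin\theta\,\big(h_m'\overline{h_n}-h_m\overline{h_n'}\big)\Big]_0^\pi=0.
$$
So the $h_m$ with $m>0$ are orthogonal in $L^2(d\theta/\sin\theta)$, as are those
with $m<0$. The integral in the lemma is therefore at most
$$
2\sum_{m\ne0}m^2\int_0^\pi|h_m|^2\frac{d\theta}{\sin\theta}
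=\frac1\pi\int_{S^2}\frac{|\partial_\phi h|^2}{\sin^2\theta}\,dx,
$$
and $|\partial_\phi h|/\sin\theta\le|\nabla h|$.
\end{proof}

\begin{lemma}\label{maximal}
For $f\in\mathcal{H}_k$, put
$f^*(\phi)=\max_{0\le\theta\le\pi}(\sin\theta)^{1/2}|f(\theta,\phi)|$. Then
$$
\|f^*\|_{L^4(0,2\pi)}\lesssim\langle k\rangle^{1/4}\|f\|_{L^2}.
$$
\end{lemma}

\begin{proof}
The kernel of $P_k$ is $Z_k(x,y)=\frac{2k+1}{4\pi}L_k(x\cdot y)$, where $L_k$ is
the Legendre polynomial. Bernstein's inequality \cite[Theorem 7.3.3]{sz} states
that $(\sin\gamma)^{1/2}|L_k(\cos\gamma)|\le(2/(\pi k))^{1/2}$ for $k\ge1$ and
$0\le\gamma\le\pi$. Hence
\begin{equation}\label{kernel}
|x\times y|^{1/2}|Z_k(x,y)|\lesssim\langle k\rangle^{1/2}\qquad(k\ge0).
\end{equation}
Let $\theta(\phi)$ be the smallest angle at which the maximum $f^*(\phi)$ is
attained. It is lower semicontinuous, hence measurable. Let $x_\phi$ be the point
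with coordinates $(\theta(\phi),\phi)$, and let
$\rho_\phi=(\sin\theta(\phi))^{1/2}$. The third component of $x_\phi\times x_\psi$
is $\rho_\phi^2\rho_\psi^2\sin(\psi-\phi)$, so \eqref{kernel} gives
$$
\rho_\phi\rho_\psi|Z_k(x_\phi,x_\psi)|
\lesssim\langle k\rangle^{1/2}|\sin(\phi-\psi)|^{-1/2}.
$$
Given $a\in L^{4/3}(0,2\pi)$, set
$G(y)=\int_0^{2\pi}a(\phi)\rho_\phi Z_k(x_\phi,y)\,d\phi$. Since $P_k^2=P_k$,
\begin{align*}
\|G\|_{L^2}^2
&=\iint a(\phi)\overline{a(\psi)}\rho_\phi\rho_\psi Z_k(x_\phi,x_\psi)
\,d\phi d\psi\\
&\lesssim\langle k\rangle^{1/2}
\iint\frac{|a(\phi)||a(\psi)|}{|\sin(\phi-\psi)|^{1/2}}\,d\phi d\psi
\lesssim\langle k\rangle^{1/2}\|a\|_{L^{4/3}}^2.
\end{align*}
The last step uses $|\sin t|^{-1/2}\lesssim\sum_{|j|\le2}|t-j\pi|^{-1/2}$ for
$|t|\le2\pi$, and the Hardy--Littlewood--Sobolev inequality: convolution with
$|t|^{-1/2}$ is bounded from $L^{4/3}(\mathbb{R})$ to $L^4(\mathbb{R})$
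\cite[Theorem 4.3]{ll}. Consequently
$$
\Big|\int_0^{2\pi}a(\phi)\rho_\phi f(x_\phi)\,d\phi\Big|
=\Big|\int_{S^2}fG\,dy\Big|
\lesssim\langle k\rangle^{1/4}\|f\|_{L^2}\|a\|_{L^{4/3}}.
$$
As $f^*(\phi)=\rho_\phi|f(x_\phi)|$, the lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
We may assume $k_1\ge1$, since otherwise all three functions are constant. Let
$\Omega_1,\Omega_2,\Omega_3$ be the vector fields generating the rotations about
the coordinate axes. They are skew-adjoint, they preserve each $\mathcal{H}_k$, and
$\Delta=\sum_j\Omega_j^2$. In particular
$\|\Omega_jf_1\|_{L^2}^2\le\lambda_{k_1}\|f_1\|_{L^2}^2$. The functions
$g_j=-\lambda_{k_1}^{-1}\Omega_jf_1\in\mathcal{H}_{k_1}$ therefore satisfy
$$
f_1=\sum_{j=1}^3\Omega_jg_j,\qquad
\|\nabla g_j\|_{L^2}=\lambda_{k_1}^{1/2}\|g_j\|_{L^2}\le\|f_1\|_{L^2}.
$$
Fix $j$ and take polar coordinates about the $j$-th axis, so that
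$\Omega_j=\partial_\phi$. By Lemma \ref{meridian},
\begin{align*}
\|(\Omega_jg_j)f_2f_3\|_{L^2}^2
&\le\int_0^{2\pi}f_2^*(\phi)^2f_3^*(\phi)^2
\int_0^\pi|\partial_\phi g_j|^2\frac{d\theta}{\sin\theta}\,d\phi\\
&\le\frac1\pi\|f_1\|_{L^2}^2\|f_2^*\|_{L^4}^2\|f_3^*\|_{L^4}^2.
\end{align*}
Now apply Lemma \ref{maximal} and sum over $j$.
\end{proof}

The product in Theorem \ref{product} is a polynomial of degree at most $3k_1$, so
$$
\|f_1f_2f_3\|_H\lesssim\langle k_1\rangle^{1/4}\|f_1f_2f_3\|_{L^2}
\lesssim\|f_1\|_H\|f_2\|_H\|f_3\|_H.
$$
Taking three equal factors gives $\|P_kf\|_{L^6}\lesssim\|P_kf\|_H$. Hence the
expansion $f=\sum_kP_kf$ of any $f\in B$ converges absolutely in $L^6$. Multiplying
three such expansions, we arrive at
\begin{equation}\label{BBB}
\|f_1\overline{f_2}f_3\|_H\lesssim\|f_1\|_B\|f_2\|_B\|f_3\|_B
\qquad(f_1,f_2,f_3\in B).
\end{equation}
This is the only estimate from this section that is used below.

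\section{Nonlinear estimate by separation of resonances}

For $v_1,v_2,v_3\in C([0,T];B)$, define
$$
D(v_1,v_2,v_3)(t)=\int_0^te^{-i\tau\Delta}\Big(e^{i\tau\Delta}v_1(\tau)\,
\overline{e^{i\tau\Delta}v_2(\tau)}\,e^{i\tau\Delta}v_3(\tau)\Big)\,d\tau.
$$
By \eqref{BBB}, this function belongs to $C^1([0,T];H)$, and
\begin{equation}\label{dt}
\|\partial_tD(v_1,v_2,v_3)(t)\|_H\lesssim\prod_{j=1}^3\|v_j(t)\|_B.
\end{equation}
We show that the integration in time improves $H$ to $B$.

\begin{theorem}\label{duhamel}
Let $0<T\le1$ and $v_1,v_2,v_3\in Y_T$. Then $D=D(v_1,v_2,v_3)$ belongs to
$X_T\cap Y_T$, and with an absolute constant $C_0$,
$$
\|D\|_{X_T}+\|D\|_{Y_T}\le C_0\sqrt T\prod_{j=1}^3\|v_j\|_{Y_T}.
$$
\end{theorem}

Given $m\in\mathbb{Z}$, call an integer $k\ge0$ \emph{resonant} if
$|\lambda_k-m|\le k$. This says that $k^2\le m<(k+1)^2$, so at most one $k$ is
resonant. The other values of $k$ enter through
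$$
\omega(m)=\Big(\sum_{k\ge0:\ |\lambda_k-m|>k}\frac1{(\lambda_k-m)^2}\Big)^{1/2}.
$$

\begin{lemma}\label{sum}
For either sign, $\sum_{l\ge0}\omega(n\pm\lambda_l)^2\lesssim1$ uniformly in
$n\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
An integer $d$ with $|d|>k$ satisfies
$d^{-2}\lesssim\langle k\rangle^{-5/4}\langle d\rangle^{-3/4}$. Hence
$$
\sum_{l\ge0}\omega(n\pm\lambda_l)^2\lesssim
\Big(\sum_{k\ge0}\langle k\rangle^{-5/4}\Big)
\sup_{a\in\mathbb{Z}}\sum_{l\ge0}\langle\lambda_l-a\rangle^{-3/4}.
$$
If $\lambda_p$ is an eigenvalue nearest to $a$, then
$2|\lambda_l-a|\ge|\lambda_l-\lambda_p|\ge(l-p)^2$. So the last sum is
$\lesssim\sum_l\langle l-p\rangle^{-3/2}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duhamel}]
Normalize $\|v_j\|_{Y_T}=1$. In view of \eqref{dt} and
$\sup_t\|D(t)\|_B\le\|D\|_{X_T}$, it is enough to prove
$\|D\|_{X_T}\lesssim\sqrt T$. For $\mathbf{k}=(k_1,k_2,k_3)$ put
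$$
F_{\mathbf{k}}=P_{k_1}v_1\,\overline{P_{k_2}v_2}\,P_{k_3}v_3,\qquad
m_{\mathbf{k}}=\lambda_{k_1}-\lambda_{k_2}+\lambda_{k_3}.
$$
Applying \eqref{BBB} to each term, we have
\begin{equation}\label{F}
\sum_{\mathbf{k}}\|F_{\mathbf{k}}(\tau)\|_H\lesssim1\qquad(0\le\tau\le T).
\end{equation}
This justifies the expansion
$$
P_kD(t)=\sum_{\mathbf{k}}\int_0^te^{i(\lambda_k-m_{\mathbf{k}})\tau}
P_kF_{\mathbf{k}}(\tau)\,d\tau.
$$
Fix $\mathbf{k}$ for the moment. Write $F=F_{\mathbf{k}}$, $m=m_{\mathbf{k}}$ and
$d_k=\lambda_k-m$, and call the last integral $I_k(t)$.

\smallskip
{\it The resonant frequency.}
If there is a resonant $k$, we use
$\sup_t\|I_k(t)\|_H\le\int_0^T\|F\|_H\,d\tau$.

\smallskip
{\it The non-resonant frequencies.}
Let $E_k(\tau,t)=\int_\tau^te^{id_k\sigma}\,d\sigma$, so that
$|E_k|\le\min\{T,2/|d_k|\}$. Integration by parts gives
$$
I_k(t)=E_k(0,t)P_kF(0)+\int_0^tE_k(\tau,t)P_kF'(\tau)\,d\tau.
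$$
The $d_k$ are distinct nonzero integers, and
$$
\sum_{d\in\mathbb{Z}\setminus\{0\}}\min\{T,2/|d|\}^2
\le2\int_0^\infty\min\{T,2/y\}^2\,dy=8T.
$$
The projections $P_k$ are orthogonal in $H$, so the Cauchy--Schwarz inequality
in $k$ yields
$$
\sum_{k\ \text{non-resonant}}\sup_{0\le t\le T}\|I_k(t)\|_H
\le\sqrt{8T}\,\|F(0)\|_H+2\omega(m)\int_0^T\|F'\|_H\,d\tau.
$$

\smallskip
{\it Summation over $\mathbf{k}$.}
Adding the two contributions and using \eqref{F}, we get
\begin{equation}\label{last}
\|D\|_{X_T}\lesssim T+\sqrt T
+\int_0^T\sum_{\mathbf{k}}\omega(m_{\mathbf{k}})\|F_{\mathbf{k}}'\|_H\,d\tau.
\end{equation}
By the product rule and \eqref{BBB},
$$
\|F_{\mathbf{k}}'\|_H\lesssim
\sum_{j=1}^3\|P_{k_j}\partial_tv_j\|_H\prod_{l\ne j}\|P_{k_l}v_l\|_H.
$$
In the $j$-th term we sum over $k_j$ first. We have
$m_{\mathbf{k}}=n\pm\lambda_{k_j}$, where the integer $n$ depends only on the other
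two indices. By the Cauchy--Schwarz inequality and Lemma \ref{sum},
$$
\sum_{k_j}\omega(m_{\mathbf{k}})\|P_{k_j}\partial_tv_j\|_H
\lesssim\|\partial_tv_j\|_H\le T^{-1/2}.
$$
The sum over the other two indices gives $\prod_{l\ne j}\|v_l(\tau)\|_B\le1$. Thus
the integral in \eqref{last} is $\lesssim\sqrt T$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}

If $u\in C([0,T];B)$, then $|u|^2u\in C([0,T];H)$ by \eqref{BBB}. Applying each
$P_k$ to the equation, we see that $u$ solves \eqref{NLS} in the sense of
distributions exactly when $v(t)=e^{-it\Delta}u(t)$ satisfies
\begin{equation}\label{fixed}
v=u_0-iD(v,v,v).
\end{equation}
The constant function $u_0$ has norm $\|u_0\|_B$ in both $X_T$ and $Y_T$. Since $D$
is trilinear over $\mathbb{R}$, Theorem \ref{duhamel} gives, for $Z=X_T$ or
$Z=Y_T$,
\begin{equation}\label{diff}
\|D(v,v,v)-D(\tilde v,\tilde v,\tilde v)\|_Z
\le3C_0\sqrt T\,M^2\|v-\tilde v\|_{Y_T}
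\end{equation}
whenever $T\le1$ and $\|v\|_{Y_T},\|\tilde v\|_{Y_T}\le M$.

Take $T=\min\{1,(24C_0r^2)^{-2}\}$. For $M=2r$, the constant in \eqref{diff} is
then at most $1/2$. If $\|u_0\|_B<r$, the right-hand side of \eqref{fixed} thus
maps the ball $\|v\|_{Y_T}\le2r$ into itself and is a contraction there. Its fixed
point $v$ lies in $X_T$ by Theorem \ref{duhamel}. So $u=e^{it\Delta}v$ is a
solution in $X_T\subset C([0,T];B)$.

For uniqueness, let $u,\tilde u\in C([0,T];B)$ be any two solutions with the same
data. Let $t_0$ be the largest time such that they agree on $[0,t_0]$, and suppose
that $t_0<T$. After a translation in time we may take $t_0=0$. By \eqref{fixed} and
\eqref{dt}, the corresponding functions $v,\tilde v$ belong to $Y_{T'}$ for small
$T'>0$, with norms bounded as $T'\to0$. Then \eqref{diff} gives
$\|v-\tilde v\|_{Y_{T'}}\le\frac12\|v-\tilde v\|_{Y_{T'}}$ for small $T'$. Hence
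$u=\tilde u$ on $[0,T']$, which contradicts the choice of $t_0$.

Finally, let $v,\tilde v$ be the fixed points for data $u_0,\tilde u_0$ of norm less
than $r$. By \eqref{fixed} and \eqref{diff},
$$
\|v-\tilde v\|_Z\le\|u_0-\tilde u_0\|_B+\tfrac12\|v-\tilde v\|_{Y_T}.
$$
The choice $Z=Y_T$ gives $\|v-\tilde v\|_{Y_T}\le2\|u_0-\tilde u_0\|_B$. The choice
$Z=X_T$ then gives
$\|u-\tilde u\|_{X_T}=\|v-\tilde v\|_{X_T}\le2\|u_0-\tilde u_0\|_B$. \qed

\begin{remark}
The exponent $1/4$ enters only through \eqref{BBB}, whose derivation is the same for
$H=H^s$ and $B=B^s$ with any $s\ge1/4$. Theorem \ref{main} therefore holds in $B^s$
for all $s\ge1/4$, with $c$ depending on $s$.
\end{remark}

\end{document}
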